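\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,microtype}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\Dqc}{D_{\mathrm{qc}}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Gen}[1]{\overline{\langle #1\rangle}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\reg}{reg}
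\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\depth}{depth}

\title[Short proofs of regularity criteria for stacks]{Short proofs of the
categorical regularity criteria for algebraic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Deyn, Lank, Manali Rahul, and Peng showed that a strong generator for the
perfect complexes characterizes regularity for a class of separated Noetherian
algebraic stacks. We give a short, direct proof. The main step is an explicit
Koszul resolution of the pushforward of the structure sheaf of an affine
presentation. We also prove their characterization by bounded $t$-structures,
by working at one closed point at a time. That argument needs neither finite
Krull dimension nor concentratedness.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a Noetherian scheme of finite Krull dimension. Two theorems of
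Neeman read off the regularity of $X$ from the triangulated category
$\Perf(X)$. The first, expected by Bondal and Van den Bergh \cite{BV}, says
that a separated $X$ is regular exactly when $\Perf(X)$ has a strong generator
\cite[Theorem 0.5]{Nee21}. The second, conjectured by Antieau, Gepner, and
Heller \cite{AGH}, says that $X$ is regular exactly when $\Perf(X)$ has a
bounded $t$-structure \cite[Theorem 0.1]{Nee24}. De Deyn, Lank, Manali Rahul,
and Peng extended both to algebraic stacks \cite{DLMP}. The purpose of this
note is to prove their theorems by simpler means, without assuming the case of
schemes.

The main theorem is the following.

\begin{theorem}\label{intro:strong}
Let $\X$ be a concentrated separated Noetherian algebraic stack which has
affine diagonal or satisfies approximation by compacts. Then $\Perf(\X)$ has a
strong generator if and only if $\X$ is regular and of finite Krull dimension.
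\end{theorem}

This is Theorem~\ref{thm:strong} below. It contains both
\cite[Theorem 1.1]{DLMP} and the more general \cite[Theorem 5.4]{DLMP}. In
those statements finite Krull dimension is a hypothesis. That it follows from
strong generation answers, for these stacks, the question in
\cite[Remark 5.5]{DLMP}.

The proof in \cite{DLMP} combines four earlier results: a descendability
theorem \cite[Theorem 6.3]{HLLP}, a boundedness result for pushforwards along
morphisms of finite type \cite[Lemma 6.8]{DLM}, the theorem on approximation by
compacts \cite[Theorem A]{HLLP}, and \cite[Proposition 3.5]{LO}. We use none of
them. For stacks that are smooth over a regular ring, Lank and Peng \cite{LP}
have since given a proof by resolving the diagonal, with good numerical bounds.
Theorem~\ref{intro:strong} involves no such base ring.

As in \cite{Nee21}, the crux is to build $\bR p_*\cO_U$ from coproducts of a
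single object in finitely many steps, where $p\colon U\to\X$ is a presentation
by an affine scheme. For open immersions of schemes, Neeman deduces this from a
uniform approximation theorem for $\Dqc$. We write down a resolution instead.
Since $\X$ is separated, there are finitely many functions $t_1,\dots,t_s$ on
$U$ such that each $R^ip_*\cO_U$ is of finite type over
$\cO_\X[t_1,\dots,t_s]$. A subcomplex of a Koszul complex resolves any such
module by direct sums of copies of $s+1$ coherent sheaves. When $\X$ is as in
the theorem and regular of finite dimension, the sum of these sheaves is a
strong generator.

For the converse we use a test for regularity at a closed point. The same test
handles $t$-structures.

\begin{theorem}\label{intro:t}
Let $\X$ be a Noetherian algebraic stack which has quasi-finite and separated
diagonal, or is Deligne--Mumford of characteristic zero. Let $Z\subseteq|\X|$
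be closed. Then $\Perf_Z(\X)$ has a bounded $t$-structure if and only if
$Z\subseteq\reg(\X)$.
\end{theorem}

This is Theorem~\ref{thm:t} below. It is \cite[Theorem 1.2]{DLMP} with the
hypotheses `concentrated' and `of finite Krull dimension' removed. The affine
case in finite dimension goes back to Smith \cite{Smi}, and \cite{BCMPZ} proves
an abstract version under a hypothesis on finitistic dimension. From
\cite{Nee24} we take the idea of truncating, in the unknown $t$-structure, a
perfect complex that maps to a coherent sheaf. However, we only estimate the
truncations at one point. So there is no comparison of $t$-structures, and the
d\'evissage and gluing of \cite[\S6]{DLMP} are not needed.

Apart from foundations, the one substantial result on stacks that we quote is
the compact generation theorem of Hall and Rydh \cite{HR17,HR18}. It is used
only to deduce regularity, and plays no part in constructing the strong
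generator.

\section{Preliminaries}

\subsection{Triangulated categories}

Let $\cT$ be a triangulated category with coproducts and let $G\in\cT$. Write
$\gen G_1$ for the summands of finite sums of shifts of $G$. Write
$\gen G_{n+1}$ for the summands of objects $Y$ that fit in a triangle
$Y'\to Y\to Y''$ with $Y'\in\gen G_n$ and $Y''\in\gen G_1$. Allowing arbitrary
coproducts in the first step defines $\Gen G_n$. In both versions the indices
add under extensions and multiply under iteration; for instance,
$A\in\Gen G_m$ implies $\Gen A_l\subseteq\Gen G_{lm}$. A \textbf{strong
generator} of a thick subcategory $\cP$ is an object $G$ with $\cP=\gen G_n$
for some $n$. A $t$-structure on $\cP$ is \textbf{bounded} if each object lies
in $\cP^{\geq-a}\cap\cP^{\leq a}$ for some $a\geq0$.

We use four standard facts.

\begin{enumerate}
\item[(T1)] If a ring $R$ has global dimension $d<\infty$, then
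$D(R)=\Gen R_{d+1}$. See \cite{Kel} and \cite[\S8]{Chr}.

\item[(T2)] (Ghost lemma.) Let $R$ be a ring and $P\in\gen R_n$. A composite
$P\to L_0\to\dots\to L_n$ in $D(R)$ is zero if each $L_i\to L_{i+1}$ is zero on
cohomology. See \cite{Kel} and \cite[Lemma 4.11]{Rou}.

\item[(T3)] Let $\cT$ be compactly generated, and let $H$ be a homological
functor from $\cT$ to abelian groups that preserves coproducts. Then $H(F)$ is
the filtered colimit of the groups $H(P)$ over the morphisms $P\to F$ with $P$
compact. See \cite[\S2]{Kra}.

\item[(T4)] If $E$ and $G$ are compact and $Y\in\Gen G_n$, then every morphism
$E\to Y$ factors through an object of $\gen G_n$. See \cite[\S2.2]{BV}.
\end{enumerate}

Since (T4) is often stated only for identity morphisms, we recall its proof.
The case $n=1$ is compactness. For $n>1$ we may assume there is a triangle
$Y'\to Y\to Y''$ with $Y'\in\Gen G_{n-1}$ and $Y''\in\Gen G_1$. Factor
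$E\to Y''$ through $B''\in\gen G_1$. The fiber $E'$ of $E\to B''$ is compact,
so by induction the induced morphism $E'\to Y'$ factors through some
$B'\in\gen G_{n-1}$. Then $E\to Y$ factors through the homotopy pushout of
$E\leftarrow E'\to B'$, which is an extension of $B''$ by $B'$.

\subsection{Algebraic stacks}

Our conventions are those of \cite{Sta,HR17}. Throughout, $\X$ is a Noetherian
algebraic stack, so it is quasi-compact and quasi-separated. We fix a smooth
surjection
\[
p\colon U=\Spec R\to\X,
\]
and put $W=U\times_\X U$, with projections $q_1,q_2\colon W\to U$. These are
smooth and of finite type. The stack $\X$ is \textbf{regular}, or of
\textbf{finite Krull dimension}, if $U$ is. The \textbf{regular locus} is the
subset $\reg(\X)\subseteq|\X|$ whose preimage is $\reg(U)$. These notions do
not depend on $p$.

\subsubsection{Derived categories}

Tensor products of complexes are derived, $P^\vee$ is the derived dual of a
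perfect complex $P$, and a subscript $Z$ means support in the closed subset
$Z$. A complex is perfect if its pullback to $U$ is. Compact objects of
$\Dqc(\X)$ are perfect. The stack is \textbf{concentrated} if there is a $c$
such that $H^i(\X,F)=0$ for all $i>c$ and all quasi-coherent $F$; equivalently,
all perfect complexes are compact \cite[Remark 4.6]{HR17}.

The morphism $p$ is representable, quasi-compact, and quasi-separated. Hence
$\bR p_*$ has finite cohomological dimension, preserves coproducts, and
satisfies flat base change and the projection formula \cite[\S\S2, 4]{HR17}.

\subsubsection{Existence of perfect complexes}\label{sec:existence}

The stack $\X$ satisfies the \textbf{Thomason condition} if $\Dqc(\X)$ is
compactly generated and each closed $Z\subseteq|\X|$ is the support of a
compact object. In that case $D_{\mathrm{qc},Z}(\X)$ is compactly generated and
its compact objects are perfect \cite[Lemma 4.10]{HR17}. The condition holds if
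$\X$ has quasi-finite and separated diagonal \cite[Theorem A]{HR17}, or is
Deligne--Mumford of characteristic zero \cite[Theorem 7.4]{HR18}.

The hypothesis of \textbf{approximation by compacts} is defined in
\cite[Definition 3.1]{HLLP}. We need only this part of the definition: for a
coherent sheaf $F$ supported on $Z$ and an integer $n$, there is a morphism
$P\to F$ with $P\in\Perf_Z(\X)$ whose cone lies in $\Dqc^{<-n}(\X)$.

\section{Regularity at closed points}\label{sec:points}

This section gives the test for regularity used in both theorems. Following
\cite[\S3]{DLMP}, we work with the structure sheaf of the residual gerbe at a
closed point.

Call $u\in U$ a \textbf{test point} if $x=p(u)$ is closed in $|\X|$ and $u$ is
a generic point of the closed subset $p^{-1}(x)$. Let $r$ be a bound for the
relative dimension of $q_1$.

\begin{lemma}\label{lem:points}
For every $w\in U$ there is a test point $u$ with
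$p(u)\in\overline{\{p(w)\}}$ such that $\dim\cO_{U,w}\leq\dim\cO_{U,u}+r$, and
such that $\cO_{U,w}$ is regular if $\cO_{U,u}$ is.
\end{lemma}

\begin{proof}
The space $|\X|$ is quasi-compact and Kolmogorov, so $p(w)$ specializes to a
closed point. Let $u$ be a test point above it. Generalizations lift along $p$
\cite[Tag 0GVZ]{Sta}, so $u$ has a generalization $v$ with $p(v)=p(w)$. Choose
a point of $W$ above $(v,w)$. Both assertions follow because $q_1$ and $q_2$
are smooth and $\cO_{U,v}$ is a localization of $\cO_{U,u}$.
\end{proof}

Given a test point $u$ above $x$, we use the following notation. Let
$\Lambda=\cO_{U,u}$, with residue field $k$. For $E\in\Dqc(\X)$ and
$n\in\ZZ$, put
\[
E_u=(p^*E)_u\in D(\Lambda),\qquad
T_n(E)=H^{-n}(E_u\otimes^{\mathbf L}_\Lambda k).
\]
Let $\cG\subseteq\X$ be the reduced closed substack with $|\cG|=\{x\}$. We
regard sheaves on $\cG$ as sheaves on $\X$. The scheme $p^{-1}(\cG)$ is reduced
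and $u$ is one of its generic points. Therefore $(\cO_\cG)_u=k$ and
$T_n(\cO_\cG)=\Tor_n^\Lambda(k,k)$.

\begin{proposition}\label{prop:test}
Assume that $\X$ satisfies the Thomason condition or approximation by compacts.
Let $u$ be a test point above $x$ and let $n\geq1$. Suppose $T_n(\phi)=0$ for
every $\phi\colon P\to\cO_\cG$ with $P\in\Perf_{\{x\}}(\X)$. Then $\Lambda$ is
regular of dimension less than $n$.
\end{proposition}

\begin{proof}
Every element of $T_n(\cO_\cG)$ lies in the image of some $T_n(\phi)$. Under
the Thomason condition this is (T3) for the functor $T_n$ on
$D_{\mathrm{qc},\{x\}}(\X)$. Under approximation by compacts, take $\phi$ with
cone in $\Dqc^{<-n}(\X)$. Thus $\Tor_n^\Lambda(k,k)=0$, so $k$ has projective
dimension less than $n$. Now apply the Auslander--Buchsbaum--Serre theorem.
\end{proof}

\section{Regularity via strong generators}

In this section $\X$ is separated. We first resolve the sheaves $R^ip_*\cO_U$
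and then prove Theorem~\ref{intro:strong}. Note that $R=\Gamma(U,\cO_U)$ acts
on these sheaves by $\cO_\X$-linear endomorphisms.

\begin{lemma}\label{lem:finite}
There are $t_1,\dots,t_s\in R$ such that every $R^ip_*\cO_U$ is of finite type
as a module over the polynomial algebra $\cO_\X[t_1,\dots,t_s]$.
\end{lemma}

\begin{proof}
By flat base change, $p^*R^ip_*\cO_U$ is given by $H^i(W,\cO_W)$. Here the
$\cO_U$-module structure comes from $q_1$, and the endomorphisms come from
$q_2$. So it suffices to find a finitely generated subring $R_0\subseteq R$
such that $W$ is proper over the Noetherian ring $R\otimes_\ZZ R_0$. Indeed,
each $H^i(W,\cO_W)$ is then a finite module over that ring
\cite[Tag 08AR]{Sta}, and we take generators of $R_0$ as $t_1,\dots,t_s$. Since
$\X$ is separated, we know that $W$ is proper over $R\otimes_\ZZ R$.

Suppose the diagonal is affine. Then $W=\Spec B$ with $B$ finite over
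$R\otimes_\ZZ R$. Choose finitely many generators of $B$ as an $R$-algebra via
$q_1$, and for each one a monic equation over $R\otimes_\ZZ R$. The
coefficients come from $R\otimes_\ZZ R_0$ for some $R_0$, and $B$ is finite
over this ring.

In general, apply the weak Chow lemma \cite[Tag 089J]{Sta} to $q_1$, which is
separated and of finite type. It gives a proper surjection $W'\to W$ and an
immersion $W'\to\mathbb P^l_R$ over $R$. Together with $q_2$, this defines
$W'\to\mathbb P^l_{R\otimes R}$, which is a proper monomorphism and hence a
closed immersion. So the preimage in $W'$ of each of the $l+1$ standard charts
is affine, and its ring is generated over $q_1^*R$ by the coordinates and
$q_2^*R$. This ring is of finite type over $q_1^*R$, so finitely many elements
of $q_2^*R$ suffice. Thus $W'\to\mathbb P^l_{R\otimes R_0}$ is a closed
immersion for some $R_0$. Then $W$ is separated and of finite type over
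$R\otimes_\ZZ R_0$ and is the image of a proper scheme, so it is proper.
\end{proof}

The next lemma is the main step. Its filtration argument is the one that gives
the Spencer resolution of a filtered $\mathcal D$-module; see \cite{Kas}.

\begin{lemma}\label{lem:koszul}
Let $M$ be a quasi-coherent $\cO_\X[t_1,\dots,t_s]$-module of finite type. Then
there is a coherent sheaf $G$ on $\X$ such that $M\in\Gen G_{s+1}$ in
$\Dqc(\X)$.
\end{lemma}

\begin{proof}
The sheaf $M$ is the filtered union of its coherent $\cO_\X$-submodules
\cite[Proposition 15.4]{LMB}. Choose one, $F_0$, that generates $M$ over
$\cO_\X[t]$. Put $F_j=\sum_{|\alpha|\leq j}t^\alpha F_0$, with $F_j=0$ for
$j<0$. These coherent sheaves exhaust $M$, and $\gr M=\bigoplus_jF_j/F_{j-1}$
is generated by $F_0$ over $\cO_\X[t]$.

Take new variables $y=(y_1,\dots,y_s)$. Let $C$ be the Koszul complex of the
operators $t_i-y_i$ on $M\otimes_\ZZ\ZZ[y]=M\otimes_{\ZZ[t]}\ZZ[t,y]$. The
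substitution $y_i\mapsto t_i-y_i$ identifies $C$ with the Koszul complex of the
$y_i$, so $C$ is a resolution of $M$. It is the increasing union of the
subcomplexes $C_j$ with terms
\[
C_j^{-i}=F_{j-i}\otimes_\ZZ\ZZ[y]\otimes_\ZZ{\textstyle\bigwedge^i}\ZZ^s,
\qquad 0\leq i\leq s.
\]
The part of the differential that involves the $y_i$ sends $C_j$ into
$C_{j-1}$. Hence $C_j/C_{j-1}$ is $\ZZ[y]$ tensored with the degree $j$ part of
the graded Koszul complex of $t_1,\dots,t_s$ on $\gr M$.

On $U$, the cohomology of that graded Koszul complex is finitely generated over
the Noetherian ring $R[t]$ and is killed by the $t_i$. So it vanishes in all
degrees $j>b$, for some $b$. Therefore $C_b\to C$ is a quasi-isomorphism. The
$s+1$ terms of $C_b$ are direct sums of copies of $F_b,\dots,F_{b-s}$
respectively, so we can take $G=F_b\oplus\dots\oplus F_{b-s}$.
\end{proof}

To pass from $U$ to $\X$ we use tensor powers of the fiber of
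$\cO_\X\to\bR p_*\cO_U$. This device comes from the theory of descendable
algebras \cite{Mat}. It was applied to strong generation in \cite{Aok} and to
stacks in \cite{Hal,HLLP}. On a regular stack, the little that we need follows
by counting degrees.

\begin{theorem}\label{thm:strong}
Let $\X$ be a concentrated separated Noetherian algebraic stack which has
affine diagonal or satisfies approximation by compacts. Then $\Perf(\X)$ has a
strong generator if and only if $\X$ is regular and of finite Krull dimension.
\end{theorem}

\begin{proof}
Assume first that $R$ is regular of dimension $d<\infty$. Then coherent sheaves
on $\X$ are perfect, hence compact. Put $A=\bR p_*\cO_U$. It has finitely many
nonzero cohomology sheaves, so Lemmas~\ref{lem:finite} and~\ref{lem:koszul}
give a coherent sheaf $G$ and an $m$ with $A\in\Gen G_m$. By the projection
formula and (T1),
\begin{equation}\label{eq:induced}
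M\otimes A\cong\bR p_*p^*M\in\Gen A_{d+1}\subseteq\Gen G_{m(d+1)}
\qquad\text{for all }M\in\Dqc(\X).
\end{equation}

Let $I\to\cO_\X$ be the fiber of $\cO_\X\to A$. Let $c$ bound the cohomological
dimension of $\X$, and put $n=c+d+1$. We claim that
\begin{equation}\label{eq:phantom}
\text{every composite }Q\to I^{\otimes n}\to\cO_\X
\text{ with $Q$ perfect is zero.}
\end{equation}
If $M\in\Dqc^{\geq0}(\X)$, then $\bR p_*p^*M\in\Dqc^{\geq0}(\X)$, and
$M\to\bR p_*p^*M$ is injective on $\cH^0$ because $p$ is faithfully flat. So
its fiber $M\otimes I$ lies in $\Dqc^{\geq1}(\X)$. By induction
$I^{\otimes n}\in\Dqc^{\geq n}(\X)$, so the composite factors through
$\tau^{\geq n}Q$. This truncation is a finite extension of objects $F[-j]$ with
$F$ coherent and $j\geq n$. For these,
$\Hom(F[-j],\cO_\X)=H^j(\X,F^\vee)=0$, since $F^\vee$ has cohomology only in
degrees $0,\dots,d$. This proves \eqref{eq:phantom}.

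Now let $E$ be perfect and form the triangle $E\otimes I^{\otimes n}\to E\to Y$.
By the octahedral axiom, $Y$ is an iterated extension of the $n$ objects
$E\otimes I^{\otimes i}\otimes A$ with $0\leq i<n$. So $Y\in\Gen G_N$ by
\eqref{eq:induced}, where $N=nm(d+1)$ does not depend on $E$. By (T4), the
morphism $E\to Y$ factors through some $E'\in\gen G_N$. Let $f\colon P\to E$ be
the fiber of $E\to E'$. Then $P$ is perfect, and $f$ factors through
$E\otimes I^{\otimes n}$ because its composite with $E\to Y$ is zero. Applying
\eqref{eq:phantom} to $Q=P\otimes E^\vee$ gives $f=0$. So $E$ is a summand of
$E'$, and $\Perf(\X)=\gen G_N$.

Conversely, assume $\Perf(\X)=\gen G_N$ for some perfect $G$ and some $N\geq1$.
A proper affine diagonal is finite, so by \S\ref{sec:existence} we may use
Proposition~\ref{prop:test} under either hypothesis on $\X$. Choose $l\geq1$
with $p^*G\in\gen R_l$, and now put $n=lN$. Let $u$ be a test point. Then
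$P_u\in\gen\Lambda_n$ for every $P\in\Perf(\X)$.

Let $L$ be the minimal free resolution of $k$ over $\Lambda$, and let $L_i$ be
its quotient complex consisting of the terms in degrees $\leq-i$. The complex
$L_i$ has cohomology only in degree $-i$, so each arrow in
\[
k\cong L_0\to L_1\to\dots\to L_n
\]
is zero on cohomology. By minimality, the composite is an isomorphism on
$H^{-n}(-\otimes^{\mathbf L}_\Lambda k)$. If $P$ is perfect and
$\phi\colon P\to\cO_\cG$ is any morphism, then $P_u\to k\to L_n$ is zero by
(T2), and hence $T_n(\phi)=0$. By Proposition~\ref{prop:test}, $\Lambda$ is
regular of dimension less than $n$. As $n$ does not depend on $u$,
Lemma~\ref{lem:points} shows that $U$ is regular of dimension less than $n+r$.
\end{proof}

\begin{remark}
The construction of the strong generator did not require an affine diagonal or
approximation by compacts. The converse holds for every Noetherian algebraic
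stack to which Proposition~\ref{prop:test} applies, whether or not it is
separated or concentrated.
\end{remark}

\section{Regularity via \texorpdfstring{$t$}{t}-structures}

In this section $\X$ is as in Theorem~\ref{intro:t}. Thus it has finite
stabilizers and satisfies the Thomason condition, and we use nothing else about
it. For the two lemmas, fix a test point $u$ above $x$ and keep the notation of
\S\ref{sec:points}. The aim is to find one perfect complex supported at $x$
that bounds the amplitude at $u$ of all the others.

\begin{lemma}\label{lem:socle}
There is a $K_0\in\Perf_{\{x\}}(\X)$ such that every nonzero coherent sheaf $F$
supported at $x$ receives a morphism $K_0\to F$ that is nonzero on $\cH^0$.
\end{lemma}

\begin{proof}
The stack $\cG$ is a gerbe over a field $\kappa$ \cite[Theorem B.2]{Ryd}. A
closed point of $p^{-1}(\cG)$ gives $g\colon\Spec\kappa'\to\cG$ with
$\kappa'/\kappa$ finite. It factors as
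$\Spec\kappa'\to B\Gamma\cong\cG_{\kappa'}\to\cG$, where $\Gamma$ is the
stabilizer, a finite group scheme over $\kappa'$. So $g$ is finite, flat, and
surjective. Let $V$ be the vector bundle on $\cG$ dual to $g_*\cO$.

A power of the ideal of $\cG$ kills $F$, so $F$ has a nonzero coherent subsheaf
$F'$ that is an $\cO_\cG$-module. By the projection formula,
\[
\Hom(V,F')=H^0(\cG,g_*g^*F')=H^0(\Spec\kappa',g^*F')\neq0.
\]
It now suffices to find $K_0\to V$ that is surjective on $\cH^0$. Apply (T3) to
the functor $H^0(U,p^*(-))$ on $D_{\mathrm{qc},\{x\}}(\X)$. Each of finitely
many generators of the $R$-module $H^0(U,p^*V)$ comes from an object of
$\Perf_{\{x\}}(\X)$ that maps to $V$. Let $K_0$ be the sum of these objects.
\end{proof}

\begin{lemma}\label{lem:detect}
There is a $K\in\Perf_{\{x\}}(\X)$ with the following property. If
$Q\in\Perf(\X)$ and $n\in\ZZ$ satisfy $\Hom(K[i],Q)=0$ for all $i\geq n$, then
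$T_n(Q)=0$.
\end{lemma}

\begin{proof}
The complex $K_0$ is nonzero, so its support is $\{x\}$ and $(K_0)_u\neq0$.
Choose $e$ with $T_e(K_0^\vee)\neq0$. Put $\delta=\depth\Lambda$ and
$K=(K_0\otimes K_0)[e-\delta]$.

Suppose $T_n(Q)\neq0$. The perfect complex $E=K_0^\vee\otimes Q$ is supported
at $x$, and $T_{n+e}(E)\neq0$ by the K\"unneth formula. Let $j$ be the largest
integer with $\cH^{-j}(E)\neq0$. The minimal free complex representing $E_u$ is
bounded and is exact in degrees $<-j$. So its terms in degrees $\leq-j$ form a
finite minimal free resolution of a module. By the Auslander--Buchsbaum
formula, they vanish in degrees $<-j-\delta$. The term in degree $-n-e$ is
nonzero, so $n+e\leq j+\delta$.

Lemma~\ref{lem:socle} gives a composite $K_0[j]\to\cH^{-j}(E)[j]\to E$ that is
nonzero on $\cH^{-j}$. By adjunction $\Hom((K_0\otimes K_0)[j],Q)\neq0$. That
is, $\Hom(K[i],Q)\neq0$ for $i=j+\delta-e\geq n$.
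\end{proof}

\begin{theorem}\label{thm:t}
Let $\X$ be a Noetherian algebraic stack which has quasi-finite and separated
diagonal, or is Deligne--Mumford of characteristic zero. Let $Z\subseteq|\X|$
be closed. Then $\Perf_Z(\X)$ has a bounded $t$-structure if and only if
$Z\subseteq\reg(\X)$.
\end{theorem}

\begin{proof}
Suppose $Z\subseteq\reg(\X)$ and let $E\in D^b_{\mathrm{coh},Z}(\X)$. At each
point of $U$, either the local ring is regular or the stalk of $p^*E$ is zero.
So all stalks of $p^*E$ are perfect, and hence $E$ is perfect. Thus
$\Perf_Z(\X)=D^b_{\mathrm{coh},Z}(\X)$, on which the standard $t$-structure is
bounded.

Conversely, let $(\cP^{\leq0},\cP^{\geq0})$ be a bounded $t$-structure on
$\Perf_Z(\X)$. By Lemma~\ref{lem:points}, it suffices to show that $\Lambda$ is
regular for each test point $u$ above a point $x\in Z$. Take $K$ as in
Lemma~\ref{lem:detect}, and choose $a\geq0$ with $K\in\cP^{\leq a}$ and
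$K^\vee\in\cP^{\geq-a}$. Given $\phi\colon P\to\cO_\cG$ with
$P\in\Perf_{\{x\}}(\X)$, form the truncation triangle
\[
P'\to P\to P'',\qquad P'\in\cP^{\leq-a-1},\quad P''\in\cP^{\geq-a}.
\]
For $i\geq2a+1$ we have $\Hom(K[i],P'')=0$, so $T_{2a+1}(P'')=0$ by
Lemma~\ref{lem:detect}. For $i\geq0$ we have
\[
\Hom(K[i],(P')^\vee)=\Hom(P',K^\vee[-i])=0,
\]
so the same lemma gives $T_n((P')^\vee)=0$ for all $n\geq0$. Dually,
$T_n(P')=0$ for all $n\leq0$. This means that the minimal free complex of
$P'_u$ lies in negative degrees, so every morphism $P'_u\to k$ is zero.
Therefore $\phi_u\colon P_u\to k$ factors through $P''_u$, and
$T_{2a+1}(\phi)=0$. Since $a$ does not depend on $\phi$,
Proposition~\ref{prop:test} shows that $\Lambda$ is regular.
\end{proof}

\end{document}
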